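# Equidistribution of random cycles without large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Takahasi proved an almost-sure equidistribution theorem for the weighted fixed points of random compositions of non-uniformly expanding Markov interval maps. We give a short, self-contained proof, based on one entropy inequality applied to a fixed sample. It works for every generic sample. We also correct the statement: when the branches are not all onto, there can be infinitely many degenerate periods along which the conclusion fails. We prove convergence along all other periods and show that this is best possible.

## 1. Introduction

**Known results.** Theorem A of Suzuki and Takahasi [ST1] asserts the almost-sure level-2 equidistribution of random cycles. Their Theorems B and C are an averaged version and a version on the product space. (Statements and numbering refer to the arXiv version.)

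Their proof starts from the level-2 large deviations upper bound for periodic points, due to Kifer [K] and Gelfert and Wolf [GW]. It transfers this bound from a subshift to the skew product, and then to almost every sample by a Borel–Cantelli argument inspired by [ANV]. Finally it identifies the zeros of the rate function. Theorem C needs a second pass through this scheme. The later paper [ST2], on the Gauss–Rényi system, also uses large deviations. I know of no other proof.

**What is new.**

1. We prove all three theorems without large deviations, rate functions, the variational principle, or any passage from averaged to samplewise estimates. The only tools are weak* compactness and elementary properties of Shannon entropy.
2. The set of good samples is explicit: every generic sample works, for all test functions at once. The branches need only be $C^1$.
3. Theorems A and C are false as printed (Example 4). The proof of [ST1, Lemma 2.9] uses that every branch of a long composition is onto, which holds only for fully branched maps. We prove both theorems along the *closing times* defined below, with no extra assumption on the maps. For fully branched maps every time is closing. If one of the maps is itself mixing, every large time is. In general the conclusion of Theorem A fails along the non-closing times (Proposition 5), so we obtain the printed statement whenever it is true.

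**Sources of the ideas.** Lemma 1 adapts Misiurewicz's block argument [M], conditioned on the noise in the spirit of Ledrappier and Walters [LW]. For a deterministic statement of the same kind, proved by large deviations, see [IRV, Theorem 1.2]. Lemma 2 is modelled on the "magic words" of symbolic dynamics; see [LM, §9.1] and [AQ].

The proof is in Sections 2 and 3. Section 4 concerns sharpness and is not used in the proof.

## 2. Setting and statement

Let $X$ be a compact interval and $\mathcal A$ a finite alphabet. Each letter $a$ has a *label* $\ell(a)\in\{1,\dots,N\}$ and a nondegenerate interval $J(a)$, with closure $J_a$. For each $i$, the intervals $J(a)$ with label $i$ partition $X$.

Each letter also has a *branch* $f_a:J_a\to X$. This is a $C^1$ diffeomorphism onto its image, with $|f_a'|>1$ outside a finite set. On $J(a)$ we put $T_{\ell(a)}=f_a$ and $T'_{\ell(a)}=f_a'$. Write $a\to b$ if $J_b\subset f_a(J_a)$. The Markov and mixing assumptions are:

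**(A1)** If $f_a(J_a)$ meets $\operatorname{int}J_b$, then $a\to b$.

**(A2)** For some $n_0\geq1$, there is a path of exactly $n_0$ arrows from any letter to any letter.

### Samples and cycles

Let $p$ be a positive probability vector and $m_p$ its Bernoulli measure on $\Omega=\{1,\dots,N\}^{\mathbb N}$, with shift $\theta$. A *string* is a finite sequence $t=t_1\dots t_n$ of labels, and $p_t=p_{t_1}\cdots p_{t_n}$. A sample $\omega\in\Omega$ is *generic* if every string $t$ occurs in it with limiting frequency $p_t$. By the law of large numbers, $m_p$-almost every sample is generic.

Put $T_\omega^n=T_{\omega_n}\circ\dots\circ T_{\omega_1}$ and $R(\omega,x)=(\theta\omega,T_{\omega_1}x)$. A *cycle* is a point $x\in\operatorname{Fix}(T^n_\omega)$, and its *weight* is $|(T_\omega^n)'x|^{-1}$, computed by the chain rule. Let $Z_{\omega,n}$ be the total weight of $\operatorname{Fix}(T_\omega^n)$, and set
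$$
\delta_x^{\omega,n}=\frac1n\sum_{j=0}^{n-1}\delta_{T_\omega^jx},\qquad
\delta^n_{(\omega,x)}=\frac1n\sum_{j=0}^{n-1}\delta_{R^j(\omega,x)}.
$$
We write $\mathcal M(Y)$ for the Borel probability measures on $Y$, with the weak* topology.

### Coding

A *word* is a path $w=a_1\dots a_n$ with $a_1\to\dots\to a_n$. Its label is the string $\ell(w)=\ell(a_1)\dots\ell(a_n)$. It is *closed* if also $a_n\to a_1$. The composition $f_w=f_{a_n}\circ\dots\circ f_{a_1}$ has as its domain a closed interval $J_w$, which it maps onto $f_{a_n}(J_{a_n})$.

By (A1), for each label $i$ the intervals $J_{wb}$ with $\ell(b)=i$ *tile* $J_w$: they cover it and have disjoint interiors. Hence the intervals of all words with a given label tile $X$.

Let $d_n$ be the largest $|J_w|$ over words of length $n$. Then $d_n\to0$. Indeed, given $\varepsilon>0$, compactness gives $\eta>0$ such that every branch lengthens every interval of length at least $\varepsilon$ by at least $\eta$. So $|J_w|\ge\varepsilon$ forces $n\eta\le|X|$.

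Let $\Sigma$ be the space of infinite paths $\mathbf a=a_1a_2\dots$, with shift $\sigma$ and cylinders $[w]$. Let $x(\mathbf a)$ be the unique point of $\bigcap_nJ_{a_1\dots a_n}$. The coding map $\pi(\mathbf a)=(\ell(\mathbf a),x(\mathbf a))\in\Omega\times X$ is continuous. By construction and by tiling,
$$
f_{a_1}(x(\mathbf a))=x(\sigma\mathbf a),\qquad \pi([w])=[\ell(w)]\times J_w. \tag{1}
$$
Define continuous functions on $\Sigma$ by
$$
\psi(\mathbf a)=-\log|f_{a_1}'(x(\mathbf a))|,\qquad \phi(\mathbf a)=\log p_{\ell(a_1)}+\psi(\mathbf a).
$$
For a $\sigma$-invariant $\mu\in\mathcal M(\Sigma)$, put
$$
H_k(\mu)=-\sum_{|w|=k}\mu[w]\log\mu[w],\qquad
F(\mu)=\lim_{k\to\infty}\frac{H_k(\mu)}k+\int\phi\,d\mu.
$$
The remaining assumptions are:

**(A3)** Every cycle $x\in\operatorname{Fix}(T_\omega^n)$ is *coded*. That is, there is a word $w=a_1\dots a_n$ with label $\omega_1\dots\omega_n$ such that $x\in J_w$, $f_{a_1\dots a_j}(x)=T_\omega^jx$ for $j\le n$, and $|f_w'(x)|=|(T_\omega^n)'x|$.

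**(A4)** $F$ has a unique maximizer $\nu$, and $\nu=(m_p\otimes\lambda_p)\circ\pi$ for a measure $\lambda_p\in\mathcal M(X)$ satisfying $\lambda_p=\sum_ip_i\,\lambda_p\circ T_i^{-1}$.

In particular $\pi_*\nu=m_p\otimes\lambda_p$. These are the assumptions of [ST1]. In (A3) we have spelled out the meaning of "coded" that is used in [ST1, Lemma 2.7]; see Remark 6.

The set of *closing times* of $\omega$ is
$$
G(\omega)=\{n:\text{ some closed word has label }\omega_1\dots\omega_n\}.
$$
If every branch is onto, then $G(\omega)=\mathbb N$. For generic $\omega$ it is always infinite (Proposition 5).

**Theorem.** *Assume (A1)–(A4), and let $\Phi:\mathcal M(X)\to\mathbb R$ be continuous.*

**(A)** *For every generic $\omega$, we have $Z_{\omega,n}>0$ for all large $n\in G(\omega)$, and*
$$
\lim_{G(\omega)\ni n\to\infty}\ \frac1{Z_{\omega,n}}\sum_{x\in\operatorname{Fix}(T_\omega^n)}|(T_\omega^n)'x|^{-1}\,\Phi(\delta_x^{\omega,n})=\Phi(\lambda_p).
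$$

**(B)** *With $Z_{p,n}=\int Z_{\omega,n}\,dm_p(\omega)$,*
$$
\lim_{n\to\infty}\frac1{Z_{p,n}}\int\sum_{x\in\operatorname{Fix}(T_\omega^n)}|(T_\omega^n)'x|^{-1}\,\Phi(\delta_x^{\omega,n})\,dm_p(\omega)=\Phi(\lambda_p).
$$

**(C)** *Let $\Psi:\mathcal M(\Omega\times X)\to\mathbb R$ be acceptable, meaning that $\Psi\circ\pi_*$ is continuous. For every generic $\omega$,*
$$
\lim_{G(\omega)\ni n\to\infty}\ \frac1{Z_{\omega,n}}\sum_{x\in\operatorname{Fix}(T_\omega^n)}|(T_\omega^n)'x|^{-1}\,\Psi(\delta^n_{(\omega,x)})=\Psi(m_p\otimes\lambda_p).
$$

## 3. Proof

We show that any family of orbits whose weight is not exponentially small equidistributes, and that $Z_{\omega,n}$ is not exponentially small. The badly distributed cycles therefore cannot carry a fixed share of the weight.

Write $S_ng=\sum_{j<n}g\circ\sigma^j$ and $\delta_{\mathbf a}^n=\frac1n\sum_{j<n}\delta_{\sigma^j\mathbf a}$. All $o(n)$ terms are uniform in words and points.

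Since $\psi$ is uniformly continuous, $S_n\psi$ varies by $o(n)$ on cylinders of length $n$. The images $f_w(J_w)$ have only finitely many possible lengths. So (1) and the mean value theorem give
$$
e^{S_n\psi(\mathbf a)}=|f_w'(x(\mathbf a))|^{-1}=e^{o(n)}|J_w|\qquad(\mathbf a\in[w],\ |w|=n). \tag{2}
$$
By tiling, $\sum_{|w|=n}p_{\ell(w)}|J_w|=|X|$. Hence (2) and Jensen's inequality give
$$
H_n(\nu)+n\int\phi\,d\nu=\sum_{|w|=n}\nu[w]\log\frac{p_{\ell(w)}|J_w|}{\nu[w]}+o(n)\le o(n).
$$
Thus $F(\nu)\le0$. By (A4),
$$
\text{every invariant }\mu\text{ with }F(\mu)\ge0\text{ equals }\nu. \tag{3}
$$

### Step 1. Heavy families equidistribute

**Lemma 1.** *Let $\omega$ be generic. For infinitely many $n$, let $C_n\subset\Sigma$ be a set of sequences with label $\omega$ whose prefixes of length $n$ are distinct. If $z_n=\sum_{\mathbf a\in C_n}e^{S_n\psi(\mathbf a)}\ge e^{-o(n)}$, then*
$$
\mu_n:=\frac1{z_n}\sum_{\mathbf a\in C_n}e^{S_n\psi(\mathbf a)}\,\delta_{\mathbf a}^n\longrightarrow\nu.
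$$
*The same holds with $\phi$ in place of $\psi$ and no condition on the labels.*

*Proof.* Pass to a subsequence along which $\mu_n\to\mu$. The limit is invariant, so by (3) it suffices to show $F(\mu)\ge0$.

Let $A=A_1A_2\dots$ be a random element of $C_n$, equal to $\mathbf a$ with probability $e^{S_n\psi(\mathbf a)}/z_n$. Its Shannon entropy satisfies
$$
\log z_n=H(A)+n\int\psi\,d\mu_n.
$$
Fix $k$ and put $B_j=A_{j+1}\dots A_{j+k}$ for $0\le j<n$. For each $r\in\{0,\dots,k-1\}$, the first $r$ letters and the blocks $B_j$ with $j\equiv r\pmod k$ determine $A_1\dots A_n$, and hence $A$. Applying subadditivity of entropy and averaging over $r$, we get
$$
H(A)\le k\log\#\mathcal A+\frac1k\sum_{j<n}H(B_j).
$$
Let $U$ be uniform on $\{0,\dots,n-1\}$ and independent of $A$. The last two displays give
$$
\frac{\log z_n}{n}\le\frac1kH(B_U\mid U)+\int\psi\,d\mu_n+o(1). \tag{4}
$$
The block $B_U$ equals $w$ with probability $\mu_n[w]$. Its label $\omega_{U+1}\dots\omega_{U+k}$ is a function of $U$, and by genericity its law tends to $p^{\otimes k}$. Therefore
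$$
H(B_U\mid U)\le H(B_U\mid\ell(B_U))=H(B_U)-H(\ell(B_U))\longrightarrow H_k(\mu)-kH(p),
$$
where $H(p)=-\sum_ip_i\log p_i$. Genericity also gives $\int\psi\,d\mu-H(p)=\int\phi\,d\mu$. So letting $n\to\infty$ in (4) yields
$$
0\le\frac{H_k(\mu)}k+\int\phi\,d\mu.
$$
Letting $k\to\infty$ gives $F(\mu)\ge0$.

For the last assertion, (4) holds with $\phi$ in place of $\psi$, and we simply use $H(B_U\mid U)\le H(B_U)\to H_k(\mu)$. ∎

### Step 2. The cycles are heavy

For $S\subset\mathcal A$ and a label $i$, put
$$
S\cdot i=\{b:\ \ell(b)=i\text{ and }a\to b\text{ for some }a\in S\}.
$$
For a string $t$, define $S\cdot t$ by applying its labels from left to right, and write $a\cdot t$ for $\{a\}\cdot t$. This operation preserves inclusions and, by tiling, nonemptiness.

**Lemma 2.** *There is a string $u$ such that $b\in a\cdot t$ implies $b\cdot u=a\cdot tu$, for all letters $a,b$ and strings $t$.*

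*Proof.* Choose a letter $c$ and a string $z$ that together maximize $\#(c\cdot z)$. Given a letter $b$, any string can be extended, by (A2), to a string $y$ with $c\in b\cdot y$. Treat the letters $b$ in turn, each time extending the current string in this way and then appending $z$. The resulting string $u$ has, for each $b$, a prefix $yz$ with $c\in b\cdot y$.

If $b\in a\cdot t$, then
$$
c\cdot z\subset b\cdot yz\subset a\cdot tyz.
$$
By maximality these sets are equal. Now apply the rest of $u$. ∎

**Lemma 3.** *For generic $\omega$, we have $Z_{\omega,n}\ge e^{-o(n)}$ as $n\to\infty$ in $G(\omega)$. Also $Z_{p,n}\ge e^{-o(n)}$ as $n\to\infty$.*

*Proof.* Call a word $v$ with first letter $c$ *inner* if $J_v\subset\operatorname{int}J_c$. The intervals of the words of length $m$ with first letter $c$ and a given label tile $J_c$. So the inner ones have total length at least $|J_c|-2d_m$. For large $m$ this exceeds $\kappa=\frac12\min_a|J_a|$.

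Suppose that an inner word $v$ of length $m=n-o(n)$ extends to a closed word $w$ of length $n$. Then $f_w(J_w)\supset J_c\supset J_w$, so $f_w$ has a fixed point $x$. Since $f_w(x)=x\in\operatorname{int}J_c$, we have $x\in\operatorname{int}J_w$. There the branches agree with the maps $T_i$, so $x$ is a coded cycle for the label of $w$. With $L=\max_a\max|f_a'|$, its weight is, by (2), at least
$$
L^{m-n}|f_v'(x)|^{-1}\ge e^{-o(n)}|J_v|. \tag{5}
$$
Distinct words $v$ with the same label give distinct cycles, because $x\in\operatorname{int}J_v$.

Now let $n\in G(\omega)$ be large, and let $c_1\dots c_n$ be a closed word with label $\omega_1\dots\omega_n$. Let the last occurrence of $u$ in $\omega_1\dots\omega_n$ begin at position $m+1$. Since $u$ has positive limiting frequency in $\omega$, we have $m=n-o(n)$.

Let $v$ be any word with first letter $c_1$ and label $\omega_1\dots\omega_m$. Its last letter $b$ lies in $c_1\cdot\omega_2\dots\omega_m$, so Lemma 2 gives
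$$
b\cdot\omega_{m+1}\dots\omega_n=c_1\cdot\omega_2\dots\omega_n\ni c_n.
$$
Thus $v$ extends to a closed word with label $\omega_1\dots\omega_n$. Summing (5) over the inner $v$ gives $Z_{\omega,n}\ge\kappa e^{-o(n)}$.

For $Z_{p,n}$, take $m=n-n_0+1$. By (A2), every word $v$ of length $m$ extends to a closed word $w$ of length $n$, and $p_{\ell(w)}\ge(\min_ip_i)^{n_0}p_{\ell(v)}$. Hence
$$
Z_{p,n}\ge e^{-o(n)}\sum_{|v|=m,\ v\text{ inner}}p_{\ell(v)}|J_v|\ge\kappa e^{-o(n)}.\qquad∎
$$

For fully branched maps every word is closed. One can then take $m=n$ and omit Lemma 2.

### Step 3. Conclusion

Fix a generic $\omega$. By (A3) and (1), each $x\in\operatorname{Fix}(T_\omega^n)$ has a code $\mathbf a\in\Sigma$ with
$$
\pi(\mathbf a)=(\omega,x),\qquad f_{a_1\dots a_n}(x)=x,\qquad \pi_*\delta_{\mathbf a}^n=\delta^n_{(\omega,x)},\qquad e^{S_n\psi(\mathbf a)}=|(T_\omega^n)'x|^{-1}.
$$
Choose one code for each cycle, and call the resulting set $D_n$. Each $f_w$ strictly increases distances, so it has at most one fixed point. Hence the elements of $D_n$ have distinct prefixes of length $n$. For large $n\in G(\omega)$, let $P_n$ be the probability on $D_n$ with masses $e^{S_n\psi}/Z_{\omega,n}$.

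Given $g\in C(\Sigma)$ and $\varepsilon>0$, put
$$
C_n=\Big\{\mathbf a\in D_n:\int g\,d\delta_{\mathbf a}^n\ge\int g\,d\nu+\varepsilon\Big\}.
$$
Suppose that $P_n(C_n)$ is bounded away from $0$ for infinitely many $n\in G(\omega)$. By Lemma 3, these $C_n$ have weight at least $e^{-o(n)}$, so Lemma 1 gives $\mu_n\to\nu$. But $\int g\,d\mu_n\ge\int g\,d\nu+\varepsilon$, a contradiction. Hence $P_n(C_n)\to0$.

Finitely many conditions of the form $\int g\,d\mu<\int g\,d\nu+\varepsilon$ define a basic neighbourhood of $\nu$. So $\delta_{\mathbf a}^n\to\nu$ in $P_n$-probability. It follows that the $P_n$-mean of $\Theta(\delta_{\mathbf a}^n)$ tends to $\Theta(\nu)$ for every continuous $\Theta$ on the compact space $\mathcal M(\Sigma)$.

Taking $\Theta=\Psi\circ\pi_*$ proves (C). Taking $\Psi$ to be $\Phi$ of the $X$-marginal proves (A).

For (B), note that the integrand depends only on $\omega_1\dots\omega_n$. Choose one sample beginning with each string of length $n$, and let $D_n$ be the union of their sets of codes. The prefixes of length $n$ are still distinct. Give $D_n$ the masses $e^{S_n\phi}/Z_{p,n}$. The same argument, using the last assertions of Lemmas 1 and 3, proves (B). ∎

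## 4. Sharpness

**Example 4 (the restriction to closing times is necessary).** Let $X=[-1,1]$, cut at $-\frac12,0,\frac12$. Put
$$
T_1(x)=\begin{cases}2x,&|x|\le\frac12,\\ 2\operatorname{sgn}(x)-2x,&|x|\ge\frac12,\end{cases}
\qquad T_2=-T_1.
$$
The map $T_1$ sends each quarter of $X$ onto its own half, and $T_2$ sends it onto the other half. So (A1) holds, and (A2) holds with $n_0=2$. Both maps are continuous and all slopes are $\pm2$, so (A3) holds.

The potential is $\phi=\log(p_{\ell(a_1)}/2)$. A Hölder potential on a mixing subshift of finite type has a unique equilibrium state, namely its invariant Gibbs measure [B, Chapter 1]. Here this measure is given by $\nu[w]=p_{\ell(w)}2^{-|w|-1}$. So (A4) holds for every $p$, and $\lambda_p$ is normalized Lebesgue measure.

Since $T_1$ is odd, $T_\omega^n=-T_1^n$ whenever $\omega_1\dots\omega_n$ contains an odd number of 2's. This map exchanges the two halves, so its only fixed point is $0$. At these times the average in (A) equals $\Phi(\delta_0)$. Almost surely there are infinitely many such times. Thus the limit over all $n$ asserted in [ST1, Theorems A and C] fails for $\Phi(\mu)=\int|x|\,d\mu$.

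**Proposition 5.** *Assume (A1), (A2) and (A4), and let $\omega$ be generic.*

1. *$G(\omega)$ is infinite.*
2. *Suppose that some letter $c$ and string $z$ satisfy $c\in a\cdot z$ for all $a$. Then $G(\omega)$ contains all large $n$. This applies if the transition matrix of one of the maps $T_i$ is primitive.*
3. *There is a finite set $E'$ with $\lambda_p(E')<1$ that contains the orbit $\{T_\omega^jx\}_{j<n}$ of every $x\in\operatorname{Fix}(T_\omega^n)$, for every $n\notin G(\omega)$.*

In part 3, choose a continuous $g\ge0$ that vanishes on $E'$ and has $\int g\,d\lambda_p>0$, and put $\Phi(\mu)=\int g\,d\mu$. At every non-closing time the average in (A) is either undefined or $0$, while $\Phi(\lambda_p)>0$. So, under (A1)–(A4), *statement (A) holds with the limit over all $n$ if and only if $G(\omega)$ contains all large $n$.*

*Proof.* (1) As in Lemma 2, build a string that has, for each pair of letters $(b,c)$, a nonempty prefix $y$ with $c\in b\cdot y$. It occurs in $\omega$ starting at position $m+1$ for arbitrarily large $m$. Take $c$ with label $\omega_1$, and take $b\in c\cdot\omega_2\dots\omega_m$. Then $c\in c\cdot\omega_2\dots\omega_{n+1}$ for some $n\ge m$, so $n\in G(\omega)$.

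(2) For large $n$ we can write $\omega_1\dots\omega_n=tzt'$. Since $c\cdot t't$ is nonempty, $c\in c\cdot t'tz$. This gives a closed word with label $t'tz$, and a rotation of it has label $tzt'$. If the matrix of $T_i$ is primitive, take $z=ii\dots i$ long enough and any $c$ with label $i$.

(3) Let $E$ be the finite set of endpoints of the images $f_a(J_a)$. By (A1), no point of $E$ is interior to any $J_b$. Branches send endpoints to $E$, so $T_i(E)\subset E$ for all $i$.

If a cycle $x$ is not in $E$, each point of its orbit therefore lies in the interior of the current partition interval. By (A1), its itinerary is then a closed word. So at non-closing times all cycles have their orbits in $E$. If $\lambda_p(E)<1$, take $E'=E$.

Suppose that $\lambda_p(E)=1$, and let $e\in E\cap\operatorname{int}X$. Split $\pi^{-1}(\Omega\times\{e\})$ into two parts, according to the side of $e$ on which $J_{a_1}$ lies. By (1), each part maps onto $\Omega\times\{e\}$. So (A4) gives $\lambda_p\{e\}=2\lambda_p\{e\}$, and $\lambda_p\{e\}=0$.

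Hence the support $K$ of $\lambda_p$ lies in $\partial X$. By stationarity $T_i(K)\subset K$ for all $i$, so a cycle whose orbit meets $K$ has its whole orbit in $K$. Its itinerary is then closed, because two subintervals containing the same endpoint of $X$ overlap. So $E'=E\setminus K$ works. ∎

**Remark 6 (on (A3)).** The last proof shows that cycles outside the finite set $E$ are automatically coded, and Lemma 3 counts only coded cycles. So without (A3), the Theorem holds for the sums over coded cycles, which omit at most $\#E$ points. For uniformly expanding maps the omitted points have exponentially small weight, and Lemma 3 shows that (A3) can be dropped.

In [ST1], (A3) is written as "every periodic point of $R$ lies in $\pi(\Sigma)$". It is used there with the understanding that the code reproduces the orbit and the derivative. The bare inclusion is automatic by (1), and it does not suffice. For example, let $T_1=T_2$ equal $2x+1$ on $[-1,0)$, $-x-2x^2$ on $[0,\frac12)$, and $4x-3$ on $[\frac12,1]$. Every $f_w$ with $|w|=2$ expands by at least $2$. So distortion is bounded, $Z_{\omega,n}$ is bounded, and (A4) holds with $\lambda_p$ absolutely continuous. But the uncoded fixed point $0$ has weight $1$ for every $n$, which prevents equidistribution.
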